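# Green's functions for elliptic operators with drifts of arbitrary finite Nash norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scale invariant pointwise and weak type bounds for Green's function of $-\operatorname{div}(A\nabla u+bu)+c\cdot\nabla u+du$ in any open subset of $\mathbb R^n$, $n\ge3$. Apart from the usual sign condition, we assume only that $b-c$ has finite Nash norm, with no smallness at any scale. This class strictly contains the Lorentz class of Sakellaris and the Dini–Kato class of Mourgoglou. The proof shows that such a drift can be absorbed exactly into the principal part. This also gives lower bounds for Green's function and global Gaussian heat kernel bounds. Our constant is doubly exponential in the norm, and we prove that this growth is optimal for $n\ge4$.

## 1. Introduction

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be open. Let $A$ be a real measurable matrix, not necessarily symmetric, with
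$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|. \tag{1}$$
We consider
$$\mathcal Lu=-\operatorname{div}(A\nabla u+bu)+c\cdot\nabla u+du$$
and its formal adjoint $\mathcal L^t$, under the sign condition
$$d\ge\operatorname{div}b\quad\text{or}\quad d\ge\operatorname{div}c\qquad\text{in }\mathcal D'(\Omega). \tag{2}$$
Put $h=(c-b)1_\Omega$. We ask which size conditions on $h$ give the bound $G(x,y)\lesssim|x-y|^{2-n}$ for Green's function.

Write $(f)_B$ for the mean of $f$ over $B$, and set
$$\beta_f(x,r)=r\,(|f|^2)_{B_r(x)}^{1/2},\qquad Pf(x)=\int_0^\infty\beta_f(x,r)\frac{dr}r,\qquad \mathcal N(f)=\sup_{x\in\mathbb R^n}Pf(x).$$
The norm $\mathcal N$ is invariant under the scaling $f\mapsto rf(r\,\cdot)$ of a drift. Splitting the Gaussian into dyadic annuli shows that it is equivalent to Semënov's *Nash norm*
$$n_e(f,T)=\sup_x\int_0^T\big(e^{t\Delta}|f|^2(x)\big)^{1/2}\,t^{-1/2}dt$$
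with $T=\infty$. The potential $P$ also appears in [DM].

### Previous results

Without lower order terms the bounds are classical [GW, HK]. For measurable $A$ and with no hypothesis on $\operatorname{div}h$, the best results I know are the following.

* Sakellaris [S] proved pointwise and weak type upper bounds when $h\in L^{n,1}$, $b,c\in L^{n,q}$ with $q<\infty$, and $d\in L^{n/2,\infty}$. No smallness is needed. By an example of Kim and Sakellaris [KS], $L^{n,1}$ is optimal among Lorentz spaces. Local estimates in the Lorentz setting are in [S2].
* Mourgoglou [Mo] proved such bounds when $|h|^2$ is integrable and its Kato modulus $\vartheta(r)=\sup_x\int_{B_r(x)}|h(y)|^2|x-y|^{2-n}dy$ satisfies a Carleson–Dini condition. This class and $L^{n,1}$ are not comparable.
* For $b=0$, $d=0$ and symmetric $A$, Kinzebulatov and Semënov [KiS] proved Harnack's inequality and two-sided Gaussian bounds with factors $e^{\pm\omega t}$. They require $n_e(h,T)$ to be *sufficiently small* for some $T$.

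Results that use hypotheses on $\operatorname{div}h$ [Ha, MP], or Hölder continuity of $A$ [Z], are of a different kind and are not covered here.

### New results

Let $Y_0(\Omega)\subset L^{2n/(n-2)}$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_2$. Equations are understood in the sense of distributions.

**Theorem 1.** Assume (1) and (2), with $b,c\in L^2_{\rm loc}(\Omega)$, $d\in L^1_{\rm loc}(\Omega)$ and $N:=\mathcal N(h)<\infty$. There is $C=C(n,\lambda,\Lambda)$ such that the following hold with $K=\exp(e^{C(1+N)})$.

(a) For $f\in L_c^\infty(\Omega)$, the equations $\mathcal Lu=f$ and $\mathcal L^tv=f$ have unique solutions in $Y_0(\Omega)\cap L^\infty$. There is a measurable $G$, unique almost everywhere, such that
$$u(x)=\int G(x,y)f(y)\,dy,\qquad v(y)=\int G(x,y)f(x)\,dx.$$

(b) $0\le G(x,y)\le K|x-y|^{2-n}$.

(c) $G$ can be chosen so that, for every $y\in\Omega$ and all $r,t>0$, both $g=G(\cdot,y)$ and $g=G(y,\cdot)$ satisfy $\min(g,t)\in Y_0(\Omega)$ and
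$$\|g\|_{L^{\frac n{n-2},\infty}}+\|\nabla g\|_{L^{\frac n{n-1},\infty}}\le K,\qquad \int_{\Omega\setminus B_r(y)}|\nabla g|^2\le Kr^{2-n}.$$

(d) $\mathcal LG(\cdot,y)=\mathcal L^tG(y,\cdot)=\delta_y$ whenever, for some $r>0$,
$$\int_0^r\beta_b(y,s)\frac{ds}s+\int_{B_r(y)}\frac{|d(x)|}{|x-y|^{n-2}}\,dx<\infty.$$
This condition holds for almost every $y$. It holds for every $y$ if $b\in L^{n,1}_{\rm loc}$ and $d\in L^{n/2,1}_{\rm loc}$.

(e) If $d=\operatorname{div}b$ or $d=\operatorname{div}c$, then $G(x,y)\ge c_0|x-y|^{2-n}$ for almost all $(x,y)$ with $|x-y|<\frac13\operatorname{dist}(y,\partial\Omega)$. Here $c_0=c_0(n,\lambda,\Lambda,N)>0$.

Theorem 1 follows from a structure theorem for the operator
$$Lu=-\operatorname{div}(A\nabla u)+h\cdot\nabla u.$$
For a matrix field $S$ we write $(\operatorname{div}S)_i=\sum_j\partial_jS_{ij}$.

**Theorem 2.** Let $A$ satisfy (1) on $\mathbb R^n$, let $N=\mathcal N(h)<\infty$, and let $C,K$ be as above. There are $m\in W^{1,2}_{\rm loc}(\mathbb R^n)$ and a skew-symmetric matrix field $S$ such that
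$$A^t\nabla m+hm=\operatorname{div}S,\qquad e^{-C(1+N)}\le m\le K,\qquad \mathcal N(\nabla m)+\|S\|_\infty\le K.$$
The matrix $\tilde A=mA+S$ is bounded and uniformly elliptic, and $Lu=-m^{-1}\operatorname{div}(\tilde A\nabla u)$. More precisely, multiplication by $m$ is an automorphism of each $Y_0(\Omega)$, and for $u,\phi\in Y_0(\Omega)$,
$$\int A\nabla u\cdot\nabla(m\phi)+m\phi\,h\cdot\nabla u=\int\tilde A\nabla u\cdot\nabla\phi. \tag{3}$$

**Corollary 3.** Under the hypotheses of Theorem 2:

(a) Nonnegative $W^{1,2}_{\rm loc}$ solutions of $Lu=0$ in $B_{5r}$ satisfy $\sup_{B_r}u\le e^{C(1+N)}\inf_{B_r}u$.

(b) With domain $\{u\in W^{1,2}(\mathbb R^n):Lu\in L^2\}$, the operator $-L$ generates a semigroup on $L^2$. For some $C_*=C_*(n,\lambda,\Lambda,N)$ and all $t>0$, its kernel satisfies
$$C_*^{-1}t^{-n/2}e^{-C_*|x-y|^2/t}\le p_t(x,y)\le C_*t^{-n/2}e^{-|x-y|^2/(C_*t)}.$$

Let $\mathcal K(A,h)=\operatorname{ess\,sup}|x-y|^{n-2}G(x,y)$, where $G$ is Green's function of $L$ on $\mathbb R^n$. Let $\mathcal N_p$ be defined like $\mathcal N$, with $L^p$ means in place of $L^2$ means.

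**Theorem 4 (sharpness).**

(a) Let $n\ge4$. There is $c_1=c_1(n)>0$ such that for every large $N$ some $h\in C_c^\infty$ satisfies $\mathcal N(h)\le N$ and $\mathcal K(\mathrm{Id},h)\ge\exp(e^{c_1N})$.

(b) Let $n\ge3$ and $1\le p<2$. There are $\lambda,\Lambda$, symmetric matrices $A_k$ satisfying (1), and bounded fields $h_k$ supported in $B_1$, such that $\mathcal N_p(h_k)\to0$ and $\mathcal K(A_k,h_k)\to\infty$.

The first power of $\beta$ in the definition of $P$ cannot be raised either. The counterexample of [KS] has size $1/(|x|\log(1/|x|))$ on $B_{1/e}$, and so satisfies $\sup_x\int_0^\infty\beta_h(x,r)^q\,dr/r<\infty$ for all $q>1$.

### Comparison with earlier work

Lemma 5 below gives $\mathcal N(h)\le C\|h\|_{L^{n,1}}$. The class of [Mo] also has finite Nash norm. Indeed, $\beta_h(x,r)^2\le C\vartheta(r)$, the Carleson–Dini condition forces power decay of $\vartheta$ at $0$, and $h\in L^2$ controls large scales.

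For an example outside all three earlier classes, take
$$h=Me_1\sum_{k\ge3}4^k\,1_{B_{4^{-k}}(x_k)},\qquad x_k=2^{-k}e_1,$$
with $M$ large. The $k$-th term contributes at most $CM\min\{1,(4^k|x-x_k|)^{1-n/2}\}$ to $Ph(x)$. Since $|x-x_k|\ge2^{-k-2}$ for all but at most one $k$, we get $\mathcal N(h)\le CM$. However, $\beta_h(x_k,4^{-k})=M$ for all $k$. So $h\notin L^n$, the modulus $\vartheta(r)$ does not tend to $0$, and $n_e(h,T)$ is not small for any $T$.

Two limitations should be noted. Our weak type constants depend on $\Lambda$, whereas those obtained in [S] for $L^{n,1}$ do not. We also do not determine the optimal growth of $K$ when $n=3$.

Multiplying an equation by an invariant density is a classical device in homogenization [AL]. Lee [Le] used it for $h\in L^p$, $p>n$. The main task here is to bound the density by the Nash norm alone. The lower bound comes from an almost monotone quantity for $\log m$ (Lemma 6). The upper bound comes from a recursion over scales that needs no absorption, and hence no smallness (Proposition 8).

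## 2. Preliminaries

The letter $C$ denotes constants depending only on $n,\lambda,\Lambda$. We write $H$ for constants of the form $e^{C(1+N)}$, and $K$ for constants of the form $\exp(e^{C(1+N)})$. All three may change from line to line. Let $\Phi(x)=c_n|x|^{2-n}$ be the Newton kernel, so that $-\Delta\Phi=\delta_0$.

**Lemma 5.**

(a) For every $r>0$, $\sum_{k\in\mathbb Z}\beta_f(x,2^kr)$ is comparable to $Pf(x)$. Moreover,
$$\int\frac{|f(y)|}{|x-y|^{n-1}}dy\le CPf(x),\qquad \int\frac{|f(y)|^2}{|x-y|^{n-2}}dy\le C(Pf(x))^2.$$

(b) $\|f\phi\|_2\le C\mathcal N(f)\|\nabla\phi\|_2$ for $\phi\in Y_0(\mathbb R^n)$.

(c) $\mathcal N(f)\le C\|f\|_{L^{n,1}}$.

*Proof.* (a) For $r\le s\le2r$ we have $\beta_f(x,r)\le C\beta_f(x,s)\le C^2\beta_f(x,2r)$, which gives the first claim. Splitting into dyadic annuli bounds the two integrals by $C\sum_k\beta_f(x,2^k)$ and $C\sum_k\beta_f(x,2^k)^2$ respectively.

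(b) By Fatou's lemma we may assume that $f\not\equiv0$ is bounded with compact support and that $\phi\in C_c^\infty$. By (a), $U=\Phi*|f|^2$ satisfies $0<U\le C\mathcal N(f)^2$. The claim follows from
$$\int|f|^2\frac{\phi^2}U=\int\nabla U\cdot\nabla\frac{\phi^2}U\le\int|\nabla\phi|^2.$$

(c) Since $n>2$, we have $\mathcal N(1_E)\le\int_0^\infty\min(1,|E|/|B_r|)^{1/2}dr=C|E|^{1/n}$. Apply Minkowski's inequality to $|f|=\int_0^\infty1_{\{|f|>t\}}dt$. ∎

We use the following classical facts, in which $a$ is any matrix satisfying (1) on $\mathbb R^n$.

**(F1)** (De Giorgi–Nash.) There is $\alpha=\alpha(n,\lambda,\Lambda)>0$ such that $W^{1,2}$ solutions of $\operatorname{div}(a\nabla w)=0$ in $B_r(x)$ satisfy $\beta_{\nabla w}(x,\theta r)\le C\theta^\alpha\beta_{\nabla w}(x,r)$ for $0<\theta<1$.

**(F2)** ([GW, HK].) For each $x$ there is a fundamental solution $\Gamma$ with $\int a\nabla\phi\cdot\nabla\Gamma=\phi(x)$ for all $\phi\in C_c^\infty$, and
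$$0\le\Gamma(z)\le C|z-x|^{2-n},\qquad \int_{|z-x|>r}|\nabla\Gamma|^2\le Cr^{2-n}.$$
For $0\le F\in L_c^\infty$, the solution $w\in Y_0(\mathbb R^n)$ of $-\operatorname{div}(a\nabla w)=F$ satisfies $0\le w\le C\,\Phi*F$. This last constant is polynomial in $\Lambda$ and $1/\lambda$, since it comes from the weak type bound $C_n/\lambda$ for $\Gamma$ and Moser's local boundedness estimate. In a bounded domain $D$, Green's function is at least $C^{-1}|x-y|^{2-n}$ when $|x-y|\le\frac12\operatorname{dist}(y,\partial D)$.

**(F3)** ([GT, Chapter 8].) Let $h$ be bounded and let $D$ be a ball. Then $L$ satisfies the weak maximum principle. Both $L$ and $L^t=-\operatorname{div}(A^t\nabla\cdot+h\,\cdot)$ are isomorphisms $W_0^{1,2}(D)\to W^{-1,2}(D)$. If $u\in W^{1,2}_0(D)$ and $Lu$ is bounded, then $u\in C(\overline D)$. Local solutions of $Lu=0$ or $L^tu=0$ are continuous. Nonnegative ones are positive or identically zero on each component.

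The constants implicit in (F3) will not enter our final estimates.

## 3. Local estimates without smallness

In Sections 3 and 4, $h$ is bounded and $\mathcal N(h)\le N$. In this section, boundedness is used only through the continuity and positivity statements in (F3).

**Lemma 6.** Let $u>0$ solve $Lu=0$ or $L^tu=0$ in $B_{2r}(x)$, and let $v=\log u$. Then
$$\beta_{\nabla v}(x,r)\le C\big(1+\beta_h(x,2r)\big), \tag{4}$$
$$v(x)\ge(v)_{B_r(x)}-C(1+N). \tag{5}$$
Consequently there is $\kappa=e^{-C(1+N)}$ such that every nonnegative solution in $B_{2r}(x)$ satisfies
$$|\{u\ge t\}\cap B_r(x)|\ge\tfrac12|B_r|\quad\Longrightarrow\quad u(x)\ge\kappa t. \tag{6}$$

*Proof.* Both equations have the form $-\operatorname{div}(a\nabla u+h_1u)+h_2\cdot\nabla u=0$, where $(a,h_1,h_2)$ is $(A,0,h)$ or $(A^t,h,0)$. Let $\phi\ge0$ be a bounded $W^{1,2}$ function with compact support in $B_{2r}(x)$. Testing with $\phi/u$ gives
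$$\begin{aligned}\int a\nabla v\cdot\nabla\phi&=\int\big(a\nabla v\cdot\nabla v+(h_1-h_2)\cdot\nabla v\big)\phi-\int h_1\cdot\nabla\phi\\&\ge\int\Big(\frac\lambda2|\nabla v|^2-C|h|^2\Big)\phi-\int|h||\nabla\phi|.\end{aligned} \tag{7}$$
Taking for $\phi$ the square of a cutoff and using Young's inequality gives Moser's logarithmic estimate (4).

To prove (5), let $r_k=2^{-k}r$ and $\beta_k=\beta_h(x,2r_k)$, so that $\sum_k\beta_k\le CN$. Choose $\eta_k\in C_c^\infty(B_{r_k}(x))$ with $0\le\eta_k\le1$, $\eta_k=1$ on $B_{r_{k+1}}(x)$, and $|\nabla\eta_k|\le C/r_k$. With $\Gamma$ as in (F2), put
$$V_k=\int v\,a\nabla\eta_k\cdot\nabla\Gamma-\int\Gamma\,a\nabla v\cdot\nabla\eta_k.$$
Since $\int a\nabla\eta_k\cdot\nabla\Gamma=1$, Poincaré's inequality, (F2) and (4) give
$$|V_k-(v)_{B_{r_k}(x)}|\le C\beta_{\nabla v}(x,r_k)\le C(1+N). \tag{8}$$

The function $\psi=\eta_k-\eta_{k+1}$ is nonnegative and vanishes on $B_{r_{k+2}}(x)$. Hence $\int a\nabla(v\psi)\cdot\nabla\Gamma=0$, and therefore
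$$V_{k+1}-V_k=\int a\nabla v\cdot\nabla(\psi\Gamma).$$
By (F2), $0\le\psi\Gamma\le Cr_k^{2-n}$ and $\|\nabla(\psi\Gamma)\|_2\le Cr_k^{1-n/2}$. We bound the last integral in two ways. By (7) it is at least $-C(\beta_k+\beta_k^2)$. By Cauchy–Schwarz and (4) it is at least $-C(1+\beta_k)$. Using the first bound when $\beta_k\le1$ and the second otherwise, we obtain
$$V_{k+1}-V_k\ge-C\beta_k.$$
Thus $V_k\ge V_0-CN$ for all $k$. Now (8) and the continuity of $v$ give (5).

For (6) we may assume $t>0$, so that $u>0$. Poincaré's inequality and (4) give $\log t-(v)_{B_r(x)}\le C(1+N)$, and (5) applies. ∎

The next proof uses the point selection argument of Krylov and Safonov.

**Proposition 7.** Let $Lu=0$ in $B_{4r}(x)$. Then
$$u(x)\le H\,(u^+)_{B_r(x)}. \tag{9}$$
If $u\ge0$ solves $Lu=0$ in $B_{5r}(x)$, then
$$\sup_{B_r(x)}u\le H\inf_{B_r(x)}u. \tag{10}$$

*Proof.* By scaling, take $x=0$ and $r=1$. We may assume $u(0)>0$. Let $\gamma\ge n$ be a constant, depending only on $n,\lambda,\Lambda$, to be fixed below. Let $z$ maximize $(1-|z|)^\gamma u(z)$ on $\overline{B_1}$, and put $\delta=1-|z|>0$. Then
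$$u(0)\le\delta^\gamma u(z).$$

Choose $\epsilon=\epsilon(\gamma)\in(0,\frac14)$ with $(1-2\epsilon s)^{-\gamma}\le1+s/4$ for $0\le s\le1$, and set $\rho=\epsilon\kappa\delta$. By the choice of $z$, the function $w=(1+\kappa/4)u(z)-u$ is a nonnegative solution in $B_{2\rho}(z)$, and $w(z)=\kappa u(z)/4$. By (6), the inequality $w\ge u(z)/2$ cannot hold on half of $B_\rho(z)$. Therefore
$$u\ge u(z)/2\quad\text{on at least half of }B_\rho(z). \tag{11}$$
It follows that $\int_{B_1}u^+\ge\frac14|B_\rho|u(z)\ge H^{-1}u(0)$, which is (9).

Now let $u>0$ and $v=\log u$. By (11), Poincaré's inequality and (4),
$$v(z)\le(v)_{B_\rho(z)}+C(1+N).$$
For $2s\le1$, the means of $v$ over $B_s(z)$ and $B_{2s}(z)$ differ by at most $C(1+\beta_h(z,4s))$. Starting from $\rho$, double the radius until it lies in $(\frac12,1]$. Then compare the last mean, and also $(v)_{B_1}$, with $(v)_{B_2}$. By Lemma 5(a),
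$$(v)_{B_\rho(z)}\le(v)_{B_1}+C_1\log(1/\rho)+C(1+N),$$
where $C_1=C_1(n,\lambda,\Lambda)$ does not depend on $\gamma$.

Fix $\gamma=\max(n,C_1)$. Since $\log(1/\rho)\le\log(1/\delta)+C(1+N)$, we get
$$v(0)\le v(z)-\gamma\log(1/\delta)\le(v)_{B_1}+C(1+N).$$
Together with (5), this proves $|v(0)-(v)_{B_1}|\le C(1+N)$ for positive solutions in $B_4$.

If $u$ is a positive solution in $B_5$, apply this estimate at each $x'\in B_1$. Since $|(v)_{B_1(x')}-(v)_{B_2}|\le C(1+N)$ by (4), we obtain (10). ∎

## 4. The main estimate

**Proposition 8.** Let $h$ be bounded and supported in $B_R$. Let $D=B_{10R}$, $y\in B_R$, $0<\varepsilon<R/2$, and $f_\varepsilon=1_{B_\varepsilon(y)}/|B_\varepsilon|$. Let $u_\varepsilon\in W_0^{1,2}(D)$ solve $Lu_\varepsilon=f_\varepsilon$. Then
$$\limsup_{\varepsilon\to0}\int|h||\nabla u_\varepsilon|\le K.$$

*Proof.* Write $u=u_\varepsilon\ge0$, and set
$$M(r)=\max_{\partial B_r(y)}u,\qquad Q(r)=1+\int_{B_r(y)}|h||\nabla u|.$$
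For $\varepsilon\le r\le8R$, the maximum principle gives $u\le M(r)$ on $D\setminus B_r(y)$. Fix $r\in[2\varepsilon,R]$ and put
$$s=M(r)-M(2r)\ge0.$$

*Step 1: $Q(2r)$ controls $s$.* The function $w=(u-M(2r))^+$ vanishes outside $B_{2r}(y)$. Testing the equation with $\min(w,t)$ gives
$$\lambda\int|\nabla\min(w,t)|^2\le t\,Q(2r).$$
By Sobolev's inequality, $|\{w>t\}|\le(CQ(2r)/t)^{n/(n-2)}$. Also $|\{w>t\}|\le|B_{2r}|$. Integrating in $t$ gives $\int w\le Cr^2Q(2r)$.

Choose $x\in\partial B_r(y)$ with $u(x)=M(r)$. The function $u-M(2r)$ solves the homogeneous equation in $B_{r/2}(x)$. So (9) gives
$$s\le Hr^{2-n}Q(2r). \tag{12}$$

*Step 2: $s$ controls the next annulus.* The function $U=M(r)-u$ is a nonnegative solution in $B_{8r}(y)\setminus\overline{B_r(y)}$. Its minimum on $\partial B_{2r}(y)$ is $s$. Applying (10) along chains of at most $C$ balls gives $U\le Hs$ on $E=B_{4r}(y)\setminus B_{2r}(y)$.

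If $s=0$, then $\nabla u=0$ on $E$. Otherwise $|\nabla u|=U|\nabla\log U|$, and we apply (4) on a cover of $E$ by at most $C$ balls of radius $r/4$. In both cases,
$$\|\nabla u\|_{L^2(E)}\le Hs\,r^{n/2-1}.$$
By Cauchy–Schwarz and (12),
$$Q(4r)-Q(2r)\le H\beta_h(y,4r)\,s\,r^{n-2}\le H\beta_h(y,4r)\,Q(2r).$$

*Step 3: iteration.* Use this inequality for all $r=2^k\varepsilon\le R$ with $k\ge1$. For the largest such $r$ we have $B_{4r}(y)\supset B_R$. By Lemma 5(a),
$$1+\int|h||\nabla u|\le Q(4\varepsilon)\prod_k\big(1+H\beta_h(y,2^k\varepsilon)\big)\le Q(4\varepsilon)\,e^{CHN}.$$
Finally, (F3) gives $\|\nabla u_\varepsilon\|_2=O(\|f_\varepsilon\|_{2n/(n+2)})=O(\varepsilon^{1-n/2})$ as $\varepsilon\to0$. Since $h$ is bounded, $Q(4\varepsilon)=1+O(\varepsilon)$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

In Steps 1–3 we assume that $h$ is bounded and has compact support.

*Step 1: the density.* Let $\operatorname{supp}h\subset B_R$ and $D=B_{10R}$. By (F3) there is $m_R\in1+W_0^{1,2}(D)$ with $L^tm_R=0$. Let $y$, $f_\varepsilon$, $u_\varepsilon$ be as in Proposition 8. Test the equation of $u_\varepsilon$ with $m_R-1$, and that of $m_R$ with $u_\varepsilon$. This gives
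$$\int f_\varepsilon m_R=1-\int h\cdot\nabla u_\varepsilon. \tag{13}$$
Testing the equation of $u_\varepsilon$ with $\min(u_\varepsilon/t,1)$ and letting $t\to0$ shows that $\int h\cdot\nabla u_\varepsilon\le1$. Letting $\varepsilon\to0$ in (13) and using Proposition 8, we find $0\le m_R\le K$ on $B_R$.

Testing $L^tm_R=0$ with $m_R-1$ now gives $\lambda\|\nabla m_R\|_2\le K\|h\|_2$. Along a sequence $R\to\infty$, the functions $m_R-1$ therefore converge weakly in $Y_0(\mathbb R^n)$. Call the limit $m-1$. Then $L^tm=0$ and $0\le m\le K$ on $\mathbb R^n$. The set $\{m<1/2\}$ has finite measure, so (6) on large balls gives $m\ge\kappa/2$ everywhere.

*Step 2: its gradient.* We sum Campanato's comparison estimate over scales. Fix $x$ and write $e(r)=\beta_{\nabla m}(x,r)$. Let $w\in m+W_0^{1,2}(B_r(x))$ solve $\operatorname{div}(A^t\nabla w)=0$. Then
$$\lambda\|\nabla(m-w)\|_{L^2(B_r(x))}\le K\|h\|_{L^2(B_r(x))}.$$
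By (F1),
$$e(\theta r)\le C\theta^\alpha e(r)+K\theta^{1-n/2}\beta_h(x,r).$$
Fix $\theta=2^{-j}$ with $C\theta^\alpha\le\frac12$. Summing over finitely many scales and passing to the limit gives
$$\sum_{k\ge0}e(\theta^kr)\le2e(r)+KN.$$
Since $\nabla m\in L^2$ and $n>2$, we have $e(r)\to0$ as $r\to\infty$. Hence $\mathcal N(\nabla m)\le K$.

*Step 3: the matrix $S$.* The field $J=A^t\nabla m+hm$ belongs to $L^2(\mathbb R^n)$, is divergence free, and has $\mathcal N(J)\le K$. Put
$$S_{ij}=\partial_i\Phi*J_j-\partial_j\Phi*J_i.$$
Lemma 5(a) gives $\|S\|_\infty\le K$. Taking Fourier transforms shows that $\operatorname{div}S=J$.

*Step 4: general $h$.* Apply Steps 1–3 to $h_k=h1_{B_k\cap\{|h|\le k\}}$, for which $\mathcal N(h_k)\le N$. The resulting $m_k$ are bounded in $W^{1,2}_{\rm loc}$. Along a subsequence, $m_k\to m$ almost everywhere and weakly in $W^{1,2}_{\rm loc}$, and $S_k\to S$ weakly-$*$ in $L^\infty$. Also $h_km_k\to hm$ in $L^2_{\rm loc}$. The equation and all bounds pass to the limit. For $\mathcal N(\nabla m)$, use weak lower semicontinuity and Fatou's lemma.

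*Step 5: identity (3).* Lemma 5(b) gives $\|\nabla(m^{\pm1}\phi)\|_2\le K\|\nabla\phi\|_2$ for $\phi\in C_c^\infty(\Omega)$. So multiplication by $m$ is an automorphism of $Y_0(\Omega)$. For $u,\phi\in C_c^\infty$, the left side of (3) equals
$$\int mA\nabla u\cdot\nabla\phi+\int\phi\,\operatorname{div}S\cdot\nabla u.$$
By skew-symmetry, the last integral equals $\int S\nabla u\cdot\nabla\phi$. Both sides of (3) are continuous on $Y_0\times Y_0$ by Lemma 5(b). This proves Theorem 2. ∎

*Proof of Corollary 3.* (a) By (3) and a cutoff, local solutions of $Lu=0$ solve $\operatorname{div}(\tilde A\nabla u)=0$. They are therefore continuous, and nonnegative ones are positive or identically zero. So the proofs in Section 3 apply to $L$ without boundedness of $h$, and give (10).

(b) By (3), $L$ is the operator on $L^2(m\,dx)$ associated with the closed sectorial form $\int\tilde A\nabla u\cdot\nabla\bar\phi$ on $W^{1,2}$. So $-L$ generates a semigroup.

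We use the weighted form of Aronson's theorem [Ba, Theorem 1.1]. Let $\omega$ be an $A_2$ weight, and let $a$ be a real matrix with $\omega^{-1}a$ bounded and uniformly elliptic. Then the fundamental solution of $\partial_t-\omega^{-1}\operatorname{div}(a\nabla)$ satisfies upper and lower Gaussian bounds for all $t>0$, with prefactor $(\omega(B_{\sqrt t}(x))\,\omega(B_{\sqrt t}(y)))^{-1/2}$. The constants depend only on $n$, the ellipticity constants and $[\omega]_{A_2}$. Take $\omega=m$ and $a=\tilde A$, and use the two-sided bounds for $m$. ∎

## 6. Proof of Theorem 1

Exchanging $\mathcal L$ and $\mathcal L^t$ if necessary, assume $d\ge\operatorname{div}b$. Extend $A$ by $\lambda\,\mathrm{Id}$ outside $\Omega$, and take $m$ and $\tilde A$ from Theorem 2.

Let $X$ be the space of bounded $W^{1,2}$ functions with compact support in $\Omega$. Then $mX=X$. For $\psi\in X$ put
$$\mu(\psi)=\int b\cdot\nabla\psi+d\,\psi.$$
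By mollification, $\mu(\psi)\ge0$ when $\psi\ge0$. For the same reason, the equations for bounded solutions may be tested with any element of $X$.

The bilinear form of $\mathcal L$ is
$$\mathcal E(u,\phi)=\int(A\nabla u\cdot\nabla\phi+\phi\,h\cdot\nabla u)+\mu(u\phi).$$
If $u,\phi\in Y_0(\Omega)\cap L^\infty$ and one of them lies in $X$, then (3) gives
$$\mathcal E(u,m\phi)=\int\tilde A\nabla u\cdot\nabla\phi+\mu(mu\phi).$$
Thus both equations in (a) reduce to finding $w\in Y_0(\Omega)\cap L^\infty$ with
$$\int a\nabla w\cdot\nabla\phi+\mu(mw\phi)=\int F\phi\qquad\text{for all }\phi\in X. \tag{14}$$
For $\mathcal Lu=f$ take $(a,w,F)=(\tilde A,u,mf)$. For $\mathcal L^tv=f$ take $(a,w,F)=(\tilde A^t,v/m,f)$.

**Uniqueness.** Let $F=0$. Take $\psi_k\in C_c^\infty(\Omega)$ converging to $w$ in $Y_0$, and put $\phi_k=\min(w^+,\psi_k^+)\in X$. Then $w\phi_k\ge0$, so $\int a\nabla w\cdot\nabla\phi_k\le0$. Since $\phi_k\to w^+$ weakly in $Y_0$, we get $w^+=0$. The same argument applies to $-w$.

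**Existence.** By linearity, assume $F\ge0$. Let $b_j,d_j$ be mollifications of $b,d$ at scale $1/j$, defined on
$$\Omega_j=\{x\in\Omega\cap B_j:\operatorname{dist}(x,\partial\Omega)>2/j\}.$$
The potential $V_j=m(d_j-\operatorname{div}b_j)$ is bounded and nonnegative on $\Omega_j$. By Lax–Milgram there is $w_j\in W_0^{1,2}(\Omega_j)$ with $-\operatorname{div}(a\nabla w_j)+V_jw_j=F$, and $(w_j)$ is bounded in $Y_0(\Omega)$. Comparison with the whole-space solution in (F2), and testing with $\min(w_j,t)$, give
$$0\le w_j\le K\,\Phi*F,\qquad \int|\nabla\min(w_j,t)|^2\le Kt\|F\|_1. \tag{15}$$
Here the polynomial dependence in (F2) keeps the constant of the form $K$.

A subsequence converges weakly and almost everywhere to some $w$, which also satisfies (15). For $\phi\in X$ and large $j$,
$$\int V_jw_j\phi=\int b_j\cdot\nabla(mw_j\phi)+d_j\,mw_j\phi\ \longrightarrow\ \mu(mw\phi).$$
Indeed, $b_j\to b$ in $L^2_{\rm loc}$ and $d_j\to d$ in $L^1_{\rm loc}$, while $mw_j\phi$ converges weakly in $W^{1,2}$ and boundedly almost everywhere. So $w$ solves (14).

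**The kernel.** Let $T$ and $T^t$ be the solution operators of $\mathcal L$ and $\mathcal L^t$. The identity
$$\int f_1\,Tf_2=\int f_2\,T^tf_1 \tag{16}$$
holds for the approximating problems, and hence in the limit. By (15), this positive bilinear form is dominated by the kernel $K|x-y|^{2-n}$. By the Radon–Nikodym theorem it has a kernel $G$, unique almost everywhere, with $0\le G\le K|x-y|^{2-n}$. This proves (a) and (b).

**Proof of (c).** Fix $y\in\Omega$. For small $\rho$ put $g_\rho=T(1_{B_\rho(y)}/|B_\rho|)$. By (15) and the superharmonicity of $\Phi$,
$$0\le g_\rho(x)\le K|x-y|^{2-n},\qquad \int|\nabla\min(g_\rho,t)|^2\le Kt.$$
Taking $t=2Kr^{2-n}$ gives $\int_{\Omega\setminus B_r(y)}|\nabla g_\rho|^2\le Kr^{2-n}$ for all $r>0$. Therefore
$$|\{|\nabla g_\rho|>s\}|\le|B_r|+Ks^{-2}r^{2-n}.$$
With $r=s^{-1/(n-1)}$, the right side is at most $Ks^{-n/(n-1)}$.

In particular, $(g_\rho)$ is bounded in $W^{1,q}_{\rm loc}$ for $1<q<\frac n{n-1}$. Along a sequence $\rho\to0$ it converges, weakly in that space and almost everywhere, to a function $G_y$. The limit has all the properties listed in (c).

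By (16), $\int fG_y=T^tf(y)$ whenever $y$ is a Lebesgue point of $T^tf$. Let $f$ run through the indicators of rational balls compactly contained in $\Omega$. We conclude that, for almost every $y$, $G_y=G(\cdot,y)$ almost everywhere.

The same construction for $\mathcal L^t$ treats the slices $G(y,\cdot)$. Redefine $G$ on the two null families of exceptional slices. Each redefinition changes the slices in the other direction only on null sets. This proves (c) for every $y$.

**Proof of (d).** For $\phi\in C_c^\infty(\Omega)$ we have $\mathcal E(g_\rho,\phi)=(\phi)_{B_\rho(y)}\to\phi(y)$. Outside $B_r(y)$, the functions $g_\rho$ converge boundedly and their gradients converge weakly in $L^2$. So that part of the integral converges.

For small $r$, split $B_r(y)$ into dyadic annuli. By the bounds just proved, its contribution is at most a constant independent of $\rho$ and $r$ times
$$\int_0^{2r}\beta_{1+|b|+|c|}(y,s)\frac{ds}s+\int_{B_r(y)}\frac{|d(x)|}{|x-y|^{n-2}}dx.$$
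The same bound holds for $G_y$. It tends to $0$ with $r$, by the hypothesis of (d) and $|c|\le|b|+|h|$. Hence $\mathcal E(G_y,\phi)=\phi(y)$. The adjoint identity is proved in the same way.

**Proof of (e).** If $d=\operatorname{div}b$, then $\mu=0$. So $G(x,y)=\tilde G(x,y)m(y)$, where $\tilde G$ is Green's function of $-\operatorname{div}(\tilde A\nabla)$ in $\Omega$. By comparison, $\tilde G$ dominates Green's function of every bounded subdomain. Thus (F2) gives the lower bound when $|x-y|<\frac12\operatorname{dist}(y,\partial\Omega)$.

If $d=\operatorname{div}c$, apply this to $\mathcal L^t$, noting that $|x-y|<\frac13\operatorname{dist}(y,\partial\Omega)$ implies $|x-y|<\frac12\operatorname{dist}(x,\partial\Omega)$. ∎

## 7. Proof of Theorem 4

We construct $m$ and $S$ first and read off the drift from them.

**Lemma 9.** Let $A$ satisfy (1) and equal $\mathrm{Id}$ outside a compact set. Let $m>0$ with $m-1\in C_c^\infty$, and let $S\in C_c^\infty$ be skew-symmetric. Put
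$$h=m^{-1}(\operatorname{div}S-A^t\nabla m). \tag{17}$$
Then $\mathcal K(A,h)\ge c_n\max m$.

*Proof.* Let $0\le f\in C_c^\infty$ with $\int f=1$, and let $u=Tf$. Testing with $m-1$ gives $\int fm=1-\int h\cdot\nabla u$. Hence the compactly supported distribution
$$-\Delta u=f-h\cdot\nabla u+\operatorname{div}((A-\mathrm{Id})\nabla u)$$
has total mass $\int fm$. Since $u\in Y_0(\mathbb R^n)$, we have $u=\Phi*(-\Delta u)$. Therefore $|x|^{n-2}u(x)\to c_n\int fm$ as $|x|\to\infty$. By the representation formula, this limit is at most $\mathcal K(A,h)$. Now let $f$ concentrate at a maximum point of $m$. ∎

### Proof of (a)

Here $A=\mathrm{Id}$ and $n\ge4$. Let $\delta>0$ be small and put $\ell=\log(1/\delta)$. We build a drift of norm $O(\ell)$ that multiplies $m(0)$ by a fixed factor but adds only $O(\ell\delta^{1/2})$ to $Ph(0)$. We then nest about $\delta^{-1/2}$ copies of it.

*The building block.* Let $p=e_1$ and $q=\delta^{-1}e_1$. Using a nonnegative radial mollifier supported in $B_\delta$, let $U_p$, $U_q$ and $\sigma$ be the mollifications of $\Phi(\cdot-p)$, $\Phi(\cdot-q)$ and the vector measure $e_1\mathcal H^1|_{[p,q]}$. This measure has divergence $\delta_p-\delta_q$. So the smooth matrix $(S_*)_{ij}=\partial_i\Phi*\sigma_j-\partial_j\Phi*\sigma_i$ satisfies
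$$\operatorname{div}S_*=\sigma+\nabla U_p-\nabla U_q.$$

Let $Z$ be the $2\delta$-neighbourhood of the segment $[p,q]$. Choose $\chi\in C_c^\infty(Z)$ with $0\le\chi\le1$, $\chi=1$ on $\operatorname{supp}\sigma$, and $|\nabla\chi|\le C/\delta$. Put
$$m_*=(1+U_p+U_q)\,e^{n\ell\chi}.$$
Then $m_*\ge1$ and $m_*(0)\ge1+c_n$. Define $h_*$ from $(m_*,S_*)$ by (17).

We have $|\sigma|\le C\delta^{1-n}$, and $m_*\ge\delta^{-n}$ on $\operatorname{supp}\sigma$. Also $U_q$ is comparable to $(\delta+|x-q|)^{2-n}$ and $|\nabla U_q|\le C(\delta+|x-q|)^{1-n}$, and likewise for $U_p$. Hence $|h_*|\le C\ell/\delta$ on $Z$. Outside $Z$ the terms $\nabla U_p$ cancel, leaving $h_*=-2\nabla U_q/m_*$. Therefore
$$|h_*|\le C\ell\delta^{-1}1_Z+Cg(\cdot-q),\qquad g(x)=\min\{(\delta+|x|)^{-1},|x|^{1-n}\}.$$

Since $|Z\cap B_r(x)|\le C\delta^{n-1}r$ and $n\ge4$,
$$P(\delta^{-1}1_Z)(x)\le C\delta^{-1}\int_0^\infty\min\{1,(\delta/r)^{(n-1)/2}\}\,dr\le C.$$
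If $|x|\le\frac14$, only radii $r\ge\frac12$ contribute, and the bound improves to $C\delta^{(n-3)/2}$.

Next, $\mathcal N(g)\le C\|g\|_{L^{n,1}}\le C\ell$ and $\|g\|_2\le C$. If $|x|\le\frac14$, then $g(\cdot-q)\le C\delta^{n-1}$ on $B_{1/(2\delta)}(x)$. Splitting the integral at $r=1/(2\delta)$ gives $P(g(\cdot-q))(x)\le C\delta^{n/2-1}$. Altogether,
$$\mathcal N(h_*)\le C\ell,\qquad Ph_*\le C\ell\delta^{1/2}\ \text{ on }B_{1/4}. \tag{18}$$

*Localization.* Let $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Write $W_*=(m_*,S_*)$. For small $\theta$ put
$$(m_0,S_0)(x)=\zeta(x/\theta)W_*(0)+\big(\zeta(\theta x)-\zeta(x/\theta)\big)W_*(x)+\big(1-\zeta(\theta x)\big)(1,0).$$
Then $m_0\ge1$. The pair $(m_0,S_0)$ is constant on $B_\theta$ and equals $(1,0)$ outside $B_{2/\theta}$.

Let $h_0$ be the corresponding drift. It equals $h_*$ for $2\theta\le|x|\le1/\theta$. On $B_{2\theta}$ it is bounded by a constant $C_\delta$ independent of $\theta$, because $W_*$ is smooth. For $1/\theta\le|x|\le2/\theta$ it is bounded by $C_\delta\theta^2$, because $W_*-(1,0)=O(|x|^{2-n})$ and $\nabla W_*=O(|x|^{1-n})$. Thus $Ph_0\le Ph_*+C_\delta\theta$. Fix $\theta$ so small that (18) holds for $h_0$, with a larger $C$.

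Since $h_0$ has compact support, there is $R$ such that $Ph_0\le\ell\delta^{1/2}$ outside $B_R$.

*Nesting.* Let $M=\lfloor\delta^{-1/2}\rfloor$ and $0<\tau<\min\{\theta^2/2,\,1/(4R)\}$. Put
$$m(x)=\prod_{k=0}^{M-1}m_0(x/\tau^k),\qquad S(x)=\sum_{k=0}^{M-1}m_0(0)^kS_0(x/\tau^k).$$
The annuli $\theta\tau^k\le|x|\le2\tau^k/\theta$ are disjoint. On the $k$-th one, the factors with index below $k$ equal $m_0(0)$, and those with index above $k$ equal $1$. So (17) gives
$$h(x)=\sum_{k=0}^{M-1}\tau^{-k}h_0(x/\tau^k).$$
For each $x$, at most one of the points $x/\tau^k$ lies in $B_R\setminus B_{1/4}$. Hence
$$Ph(x)\le\sum_kPh_0(x/\tau^k)\le C\ell+CM\ell\delta^{1/2}\le C_2\ell,$$
with $C_2=C_2(n)$. On the other hand, Lemma 9 gives
$$\mathcal K(\mathrm{Id},h)\ge c_nm(0)\ge c_n(1+c_n)^{\lfloor e^{\ell/2}\rfloor}.$$
Taking $\ell=N/C_2$ proves (a). ∎

### Proof of (b)

Since $\mathcal N_p$ increases with $p$, we may assume $1<p<2$. Put $\alpha=2/p-1\in(0,1)$, so that $(1-\alpha)p'=2$. We use a periodic version of Meyers' example [Me].

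*The matrix.* In $\mathbb T^n$ choose cylinders $Z_j=\{(x_1,x_j)\in D_j\}$ for $j=2,\dots,n$. Here the $D_j$ are discs of small radius $\rho$ whose closures have disjoint projections on the $x_1$-axis. Let $(r,\varphi)$ be polar coordinates in $D_j$. On $Z_j$, let $A$ be symmetric, with eigenvalue $1/\alpha$ in the radial direction, $\alpha$ in the angular direction, and $1$ in the remaining directions. Elsewhere let $A=\mathrm{Id}$.

For $\xi\in\mathbb R^n$, let $u_\xi=\xi\cdot x$ outside the cylinders. In $Z_j$, replace the term $r(\xi_1\cos\varphi+\xi_j\sin\varphi)$ of $\xi\cdot x$ by
$$\rho^{1-\alpha}r^\alpha(\xi_1\cos\varphi+\xi_j\sin\varphi).$$
Direct computation shows that $\operatorname{div}(A\nabla u_\xi)=0$ in $Z_j$, and that the values and conormal derivatives match on $\partial Z_j$. Thus $u_\xi$ is a weak solution, with $u_\xi-\xi\cdot x\in W^{1,2}(\mathbb T^n)$. Since $(1-\alpha)p'=2$, we have $\nabla u_\xi\notin L^{p'}(\mathbb T^n)$ for every $\xi\ne0$.

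*A density statement.* We claim that the fields $\operatorname{div}\sigma-A\nabla\chi$, with $\chi,\sigma$ smooth and periodic and $\sigma$ skew-symmetric, are dense in $L^p(\mathbb T^n;\mathbb R^n)$.

Suppose that $F\in L^{p'}\subset L^2$ annihilates them. Then $F$ is curl free, so $F=\xi+\nabla w$ with $w\in W^{1,2}(\mathbb T^n)$. Also $\operatorname{div}(AF)=0$. By uniqueness for the periodic problem, $F=\nabla u_\xi$. This forces $\xi=0$, and so $F=0$. The claim follows from the Hahn–Banach theorem.

*The drift.* Fix $\bar m\in1+C_c^\infty(B_1)$ with $\bar m\ge1$ and $\bar m(0)$ as large as we wish. Given $\eta>0$, use the claim to choose smooth periodic $\chi_i,\sigma_i$ such that the bounded fields
$$E_i=\operatorname{div}\sigma_i-A(e_i+\nabla\chi_i)$$
satisfy $\|E_i\|_{L^p(\mathbb T^n)}\le\eta$ for $i=1,\dots,n$. Let $A_\varepsilon=A(\cdot/\varepsilon)$ in $B_1$ and $A_\varepsilon=\mathrm{Id}$ outside. Use the two-scale expansions
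$$m_\varepsilon=\bar m+\varepsilon\sum_i\chi_i(\cdot/\varepsilon)\,\partial_i\bar m,\qquad S_\varepsilon=\varepsilon\sum_i\sigma_i(\cdot/\varepsilon)\,\partial_i\bar m.$$
For small $\varepsilon$ we have $m_\varepsilon\ge\frac12$, and the drift (17) satisfies
$$|h_\varepsilon|\le\Big(2\|\nabla\bar m\|_\infty\sum_i|E_i(\cdot/\varepsilon)|+O(\varepsilon)\Big)1_{B_1}.$$

The $L^p$ mean of $E_i(\cdot/\varepsilon)1_{B_1}$ over a ball of radius $r$ is at most $\|E_i\|_\infty$ if $r\le\varepsilon$. It is at most $C\eta\min(1,r^{-n/p})$ if $r\ge\varepsilon$. Hence
$$\limsup_{\varepsilon\to0}\mathcal N_p(h_\varepsilon)\le C\eta\|\nabla\bar m\|_\infty.$$
Meanwhile Lemma 9 gives $\liminf_{\varepsilon\to0}\mathcal K(A_\varepsilon,h_\varepsilon)\ge c_n\bar m(0)$. Choosing first $\bar m$, then $\eta$, and then $\varepsilon$ proves (b), with $\lambda=\alpha$ and $\Lambda=1/\alpha$. ∎

## References

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization II: Equations in non-divergence form*, Comm. Pure Appl. Math. 42 (1989).

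[Ba] K. Baadi, *Degenerate parabolic equations in divergence form: fundamental solution and Gaussian bounds*, arXiv:2503.07569.

[DM] F. Duzaar, G. Mingione, *Local Lipschitz regularity for degenerate elliptic systems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GW] M. Grüter, K.-O. Widman, *The Green function for uniformly elliptic equations*, Manuscripta Math. 37 (1982).

[Ha] T. Hara, *Weak-type estimates and potential estimates for elliptic equations with drift terms*, Potential Anal. 44 (2016).

[HK] S. Hofmann, S. Kim, *The Green function estimates for strongly elliptic systems of second order*, Manuscripta Math. 124 (2007).

[KS] S. Kim, G. Sakellaris, *Green's function for second order elliptic equations with singular lower order coefficients*, arXiv:1712.01188.

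[KiS] D. Kinzebulatov, Yu. A. Semënov, *Kolmogorov operator with the vector field in Nash class*, arXiv:2012.02843.

[Le] H. Lee, *Analysis of linear elliptic equations with general drifts and $L^1$-zero-order terms*, arXiv:2408.12295.

[MP] S. Mayboroda, A. Pacati, *Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains*, arXiv:2610.19983.

[Me] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Mo] M. Mourgoglou, *Regularity theory and Green's function for elliptic equations with lower order terms in unbounded domains*, arXiv:1904.04722.

[S] G. Sakellaris, *On scale invariant bounds for Green's function for second order elliptic equations with lower order coefficients and applications*, arXiv:1904.04770.

[S2] G. Sakellaris, *Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces*, J. Math. Pures Appl. 156 (2021), 179–214.

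[Z] Q. S. Zhang, *Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$*, Manuscripta Math. 93 (1997).
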